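\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\scalar}[1]{\langle #1 \rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BP}{\mathcal{BP}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Operations on Generalized Intersection Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.~Milman's Structure Theorem states that the classes of generalized intersection bodies of Zhang and of Koldobsky are both stable under sums and products of suitable powers of radial functions. We prove its converse in every fixed dimension and in the whole non-trivial range: a rotation covariant pointwise operation between these classes, in any number of variables, is a polynomial with non-negative coefficients of the kind provided by that theorem. No regularity is assumed, and in an optimal range it is enough to consider convex bodies. On Zhang's classes we also classify the continuous pointwise operations without rotation covariance, which turns Milman's product rule into a necessary and sufficient condition. Finally, we disprove the factorization of Zhang's bodies suggested by Milman, as well as his Covering Property Conjecture.
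\end{abstract}

\maketitle

\section{Introduction}

A star-body $K \subset \Real^n$ will always be centrally-symmetric, with a positive continuous radial function $\rho_K$ on the sphere $S^{n-1}$. We write $G(n,m)$ for the Grassmann manifold of $m$-dimensional subspaces of $\Real^n$. The Spherical Radon Transform $R_m f(E)$ is the average of $f \in C(S^{n-1})$ over $S^{n-1}\cap E$, for $E \in G(n,m)$. Its dual $R_m^*$ takes measures on $G(n,m)$ to measures on $S^{n-1}$.

Lutwak's intersection bodies \cite{Lutwak} led to the solution of the Busemann-Petty problem (see \cite{GKS}, \cite{Kbook}), and they have two generalizations for each $1 \leq k \leq n-1$. Zhang's class $\BP_k^n$ \cite{Zhang} consists of the star-bodies $K$ with $\rho_K^k = R_{n-k}^*(d\mu)$ for a non-negative measure $\mu$. Koldobsky's class $\I_k^n$ \cite{K} consists of those for which $\norm{\cdot}_K^{-k}$ is a positive definite distribution, and it contains $\BP_k^n$. Either class contains all symmetric convex bodies in $\Real^n$ exactly when $k \geq n-3$. For $\I_k^n$ see \cite{Kbook}. For $\BP_k^n$ this is the lower-dimensional Busemann-Petty problem, whose negative part is due to Bourgain and Zhang \cite{BZ} (see also \cite{K}, \cite{RZ}), and whose positive part was recently obtained by Lin, Liu and Xiong \cite{LLX}.

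E.~Milman's Structure Theorem \cite{M1} lists the following properties, valid for both $\C = \BP$ and $\C = \I$.
\begin{enumerate}
\item[(S1)] The class $\C_k^n$ is preserved by invertible linear maps, by uniform limits of radial functions, and by the $k$-radial sum $\rho_L^k = \rho_{K_1}^k + \rho_{K_2}^k$.
\item[(S2)] The members of $\C_1^n$ are the intersection bodies, and every star-body belongs to $\C_{n-1}^n$.
\item[(S3)] If $K_i \in \C_{k_i}^n$ and $l = k_1+k_2 \leq n-1$, then $\rho_L^l = \rho_{K_1}^{k_1}\rho_{K_2}^{k_2}$ defines a body $L \in \C_l^n$.
\item[(S4)] Central sections of dimension $d>k$ of bodies in $\C_k^n$ belong to $\C_k^d$.
\end{enumerate}
Milman later showed in \cite{M2} that nevertheless $\BP_k^n \neq \I_k^n$ for $2 \leq k \leq n-2$. Examples which distinguish between the classes $\I_k^n$ for different values of $k$ were given by Schlieper \cite{Schlieper} and Yaskin \cite{Yaskin}.

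Our main purpose is to find \emph{all} the rules of the type (S3). Fix integers
\[
1 \leq l \leq n-2, \qquad 1 \leq k_1,\ldots,k_r \leq n-1.
\]
A \emph{pointwise operation} assigns to star-bodies $K_1,\ldots,K_r$ the set $L$ given by:
\begin{equation} \label{eq:op}
\rho_L^l(\theta) = F\big(\theta,\rho_{K_1}^{k_1}(\theta),\ldots,\rho_{K_r}^{k_r}(\theta)\big),
\end{equation}
where $F : S^{n-1} \times (0,\infty)^r \to (0,\infty)$ is even in $\theta$. These are the operations for which every central section of $L$ is determined by the corresponding sections of the $K_i$. Such an operation commutes with rotations iff $F = F(t)$ does not depend on $\theta$. We refer to Gardner, Hug and Weil \cite{GHW} for the general theory of operations between star sets. The \emph{weight} of a monomial $t^\alpha = t_1^{\alpha_1}\cdots t_r^{\alpha_r}$ is $w(\alpha) = \sum_i \alpha_i k_i$.

\smallskip
\noindent\textbf{Converse Structure Theorem. }\emph{Let $\C = \BP$ or $\C = \I$, and for each $i$ let $\A_i$ be one of the classes $\BP_{k_i}^n$, $\I_{k_i}^n$. Let $F : (0,\infty)^r \to (0,\infty)$ be an arbitrary function. Then \eqref{eq:op} defines a body $L \in \C_l^n$ for all $K_i \in \A_i$ iff both of the following hold:
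\begin{enumerate}
\item $F(t) = \sum_{w(\alpha) \leq l} c_\alpha t^\alpha$ with constants $c_\alpha \geq 0$.
\item If $\C = \BP$, then $F$ does not depend on any $t_i$ for which $\A_i = \I_{k_i}^n$ and $k_i \geq 2$.
\end{enumerate}
When $l \leq n-4$, the equivalence remains true if the $K_i$ range only over the convex members of $\A_i$.}
\smallskip

Thus every such operation is composed of dilations, radial sums and the products in (S3), applied to the $K_i$ and to the Euclidean ball. Both ranges of $l$ are optimal. For $l = n-1$ every continuous $F$ is admissible by (S2). For $l \geq n-3$ the function $F(t) = \min_i t_i^{l/k_i}$, which gives $L = \bigcap_i K_i$, is admissible on convex bodies by the results quoted above.

For example, if $k \leq n-2$, then a rule $\rho_L = N(\rho_{K_1},\rho_{K_2})$ with $N$ homogeneous of degree one preserves $\C_k^n$ only if $\rho_L^k = a\rho_{K_1}^k + b\rho_{K_2}^k$ with $a,b \geq 0$. In particular, already in $\Real^5$, neither the sum nor the geometric mean of the norms of two convex intersection bodies need define an intersection body. The theorem of \cite{M2} is the case $r=1$, $k_1 = l$, $F(t) = t$. Condition (2) says that no non-linear operation, and no change of the index, can repair the difference between the two classes.

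We deduce this theorem from one which assumes no symmetry of $F$. Let $V$ be a $d$-dimensional subspace with unit sphere $S(V)$, and let $1 \leq j \leq d-1$. Denote by $\BP_j[V]$ the cone of even continuous functions on $S(V)$ of the form $R_{d-j}^*(d\mu)$ with $\mu \geq 0$. Denote by $\I_j[V]$ the cone of even continuous functions $f$, of arbitrary sign, for which $|x|^{-j}f(x/|x|)$ is positive definite on $V$. Both $\BP_0[V]$ and $\I_0[V]$ denote the non-negative constants. Then $K \in \C_j^n$ iff $\rho_K^j \in \C_j[\Real^n]$. A positive even $C^\infty$ function $b$ on $S^{n-1}$ will be called \emph{$\eps$-round} if $\norm{ab-1}_{C^{n-l-2}} < \eps$ for some constant $a>0$, the norm being chosen rotation invariant.

\smallskip
\noindent\textbf{Operations Theorem. }\emph{Let $\C = \BP$ or $\C = \I$, and let the function $F$ in \eqref{eq:op} be continuous. The following are equivalent:
\begin{enumerate}
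\item $L \in \C_l^n$ for all $K_i \in \BP_{k_i}^n$.
\item For some $\eps>0$, $L \in \C_l^n$ for all $K_i \in \BP_{k_i}^n$ such that $\rho_{K_i}^{k_i}$ is $\eps$-round.
\item $F(\theta,t) = \sum_{w(\alpha) \leq l} c_\alpha(\theta)\, t^\alpha$, where the $c_\alpha$ are continuous and:
\[
c_\alpha|_{S(W)} \in \C_{l-w(\alpha)}[W] \quad \text{for all } W \in G(n,n-w(\alpha)).
\]
\end{enumerate}
When $l \leq n-4$, they are also equivalent to (1) for convex $K_i$.}
\smallskip

Taking $F$ to be a monomial of degree one, we find the exact hypothesis needed in (S3).

\smallskip
\noindent\textbf{Product Corollary. }\emph{Let $l = k_1+k_2 \leq n-2$, and let $K_1$ be any star-body. The body given by $\rho_L^l = \rho_{K_1}^{k_1}\rho_{K_2}^{k_2}$ belongs to $\C_l^n$ for every $K_2 \in \BP_{k_2}^n$ iff all $(n-k_2)$-dimensional central sections of $K_1$ belong to $\C_{k_1}^{n-k_2}$.}
\smallskip

For instance, any convex $K_1$ will do when $l \geq n-3$. If $F$ depends on $\theta$ and the $K_i$ range over Koldobsky's classes, condition (3) is still necessary, but we do not claim that it is sufficient.

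These results are proved in Sections \ref{sec:variation} and \ref{sec:classification}. We add a very flat body to one of the $K_i$, and test the result against a function which almost annihilates every fixed smooth function. This shows that $\partial F/\partial t_i$ is again admissible, on subspaces of codimension $k_i$, and the argument can be repeated. The conclusion resembles the theorems of Schoenberg \cite{Schoenberg} and Rudin \cite{Rudin} on functions which preserve positive definiteness, and the induction has an analogue in the Loewner--Horn theorem on matrices of a fixed size \cite{Horn}. Perturbations of the ball by flat ellipsoids were used by Yaskin \cite{Yaskin}, and functions of revolution are the main tool of \cite{M2}. The sufficiency of (3) follows by averaging over sections, in the spirit of \cite{RZ}.

\smallskip

A different converse to (S3) was suggested in \cite{M1}: perhaps every $L \in \C_k^n$ satisfies $\rho_L^k = \rho_{K_1}\cdots\rho_{K_k}$ for some intersection bodies $K_i$. For $\C = \I$ and $2 \leq k \leq n-2$ this is excluded by \cite{M2}. In Section \ref{sec:factor} we show that it fails for $\C = \BP$ too. It fails even up to a constant, with more general factors, and with any bounded number of summands.

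\smallskip
\noindent\textbf{Non-Factorization Theorem. }\emph{Let $2 \leq k \leq n-1$, $N \geq 1$ and $\lambda \geq 1$. There exists a finite $k$-radial sum of ellipsoids $L \subset \Real^n$ such that no star-body $L'$ with $L \subset L' \subset \lambda L$ is of the form:
\[
\rho_{L'}^k = \sum_{j=1}^N \rho_{A_j}^{p_j}\,\rho_{B_j}^{k-p_j}, \qquad A_j \in \I_{p_j}^n,\ B_j \in \I_{k-p_j}^n,\ 1 \leq p_j \leq k-1.
\]}

Section \ref{sec:covering} concerns the Covering Property Conjecture of \cite{M1}, which is assumed there in order to connect the Equivalence Theorem with the Weak Equivalence Theorem. It asserts that a closed set $Z \subset G(n,n-k)$ whose members cover $\Real^n$ supports a finite non-negative measure $\mu$ with $R_{n-k}^*(d\mu) \geq 1$. This is trivially true for $k=n-1$, and we show that it is false in all other cases.

\smallskip
\noindent\textbf{Singular Covering Theorem. }\emph{For every $1 \leq k \leq n-2$ there exists a closed set $Z \subset G(n,n-k)$ with $\bigcup_{E \in Z} E = \Real^n$, such that $R_{n-k}^*(d\mu)$ is singular for every finite measure $\mu$ supported in $Z$.}
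\smallskip

The proof rests on a planar statement of Kakeya type which is contained in the work of Chang and Cs\"ornyei \cite{CC}. A short direct proof of that statement is included in the Appendix.

\section{Additional Notations and Previous Results} \label{sec:prelim}

\subsection{Additional Notations}

We write $C_e$ and $C_e^\infty$ for spaces of even real functions, and $f|_W$ for the restriction of $f$ to $S(W)$. Integrals over $S(V)$ are taken with respect to surface measure, unless the Haar probability measure $\sigma_V$ is indicated, and $\sigma = \sigma_{\Real^n}$. The orthogonal projection onto $E$ is $P_E$. Ellipsoids are centered at the origin. The Fourier transform is $\hat\gamma(\xi) = \int \gamma(x)e^{-i\scalar{x,\xi}}dx$. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Previous results}

Besides (S1)--(S4) and the inclusion $\BP_k^n \subset \I_k^n$, we use the following facts.
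\begin{enumerate}
\item[(P1)] For $0<p<d$, the Fourier transform of $|x|^{-p}$ on $\Real^d$ is a positive multiple of $|\xi|^{p-d}$ (see \cite{Kbook}).
\item[(P2)] The transform $R = R_{d-1}$, with hyperplanes identified with their unit normals, is a topological automorphism of $C_e^\infty(S^{d-1})$ (see \cite{Helgason}). For $1 \leq m \leq d-1$, every $u \in C_e^\infty(S^{d-1})$ equals $R_m^* v$ for some $v \in C^\infty(G(d,m))$ (see \cite[Lemma 5.1]{M1}).
\item[(P3)] If $K \in \BP_k^n$, then $\rho_K^k$ is a uniform limit of finite sums $\sum_j \rho_{\E_j}^k$, where the $\E_j$ are ellipsoids (Grinberg and Zhang \cite{GZ}).
\end{enumerate}

\subsection{The dual cones}

Fix an integer $m \geq 2$; eventually $m = n-l$. Let $V \subset \Real^n$ be a subspace of dimension $d \geq m$. For a rapidly decreasing continuous function $\gamma$ on $V$, put:
\[
M\gamma(x) = \int_0^\infty s^{m-1}\gamma(sx)\,ds, \qquad x \in V \setminus \set{0}.
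\]
This function is homogeneous of degree $-m$. Let $\D(V)$ denote the real even Schwartz functions on $V$ with compactly supported Fourier transform. For $\gamma \in \D(V)$, $f \in C_e(S(V))$ and an $m$-dimensional subspace $E \subset V$, polar coordinates and Fourier inversion give:
\begin{align}
\label{eq:polar}
\int_{S(V)} f\, M\gamma &= \int_V |x|^{m-d} f(x/|x|)\,\gamma(x)\,dx, \\
\label{eq:slice}
\int_{S(E)} M\gamma &= \int_E \gamma = (2\pi)^{m-d}\int_{V \cap E^\perp}\hat\gamma .
\end{align}

Every continuous function $g$ on $V \setminus \set{0}$ which is homogeneous of degree $-m$ equals $M\gamma$, where $\gamma$ is the product of $g$ and a smooth radial bump supported in an annulus. This has two consequences. First, $M(\D(V))$ is dense in $C_e(S(V))$, since $\D(V)$ is dense among the real even Schwartz functions. Second, if $T : E \to V$ is an injective linear map which multiplies $m$-dimensional volume by $J(T)$, then:
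\begin{equation} \label{eq:jacobian}
\int_{S(E)} g \circ T = J(T)^{-1}\int_{S(TE)} g .
\end{equation}

A \emph{$\BP$-dual function} on $V$ is an even continuous function $g$ on $V \setminus \set{0}$, homogeneous of degree $-m$, with $R_m g \geq 0$. An \emph{$\I$-dual function} on $V$ is a function $M\gamma$ with $\gamma \in \D(V)$ and $\hat\gamma \geq 0$. The following standard lemma allows us to treat the two classes together.

\begin{lem} \label{lem:dual}
Let $\C = \BP$ or $\C = \I$.
\begin{enumerate}
\item A function $f \in C_e(S(V))$ belongs to $\C_{d-m}[V]$ iff $\int_{S(V)} fg \geq 0$ for all $\C$-dual $g$. In particular, $\C_{d-m}[V]$ is a closed convex cone. When $\C = \BP$, it is enough to consider $g = M\gamma$ with $\gamma \in \D(V)$ and $R_m g>0$.
\item A $\C$-dual function remains $\C$-dual after an invertible linear change of variables, and after restriction to a subspace of dimension at least $m$.
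\end{enumerate}
\end{lem}

\begin{proof}
Let $\C = \I$. By \eqref{eq:polar}, the condition in (1) says that $|x|^{m-d}f(x/|x|)$ is positive definite. For $d>m$ this is the definition of the cone. For $d=m$, the Fourier transform is then a non-negative measure which, by homogeneity, gives the same mass to all centered balls. It is therefore concentrated at $0$, so the condition means that $f$ is a non-negative constant.

Let $\C = \BP$. The condition says that $R_m g \mapsto \int fg\,d\sigma_V$ is a well-defined non-negative functional on the range of $R_m$. This range contains the constants, so by the Hahn--Banach theorem such functionals are exactly those given by non-negative measures on the Grassmannian (a single point when $d=m$). The last assertion of (1) follows by adding a small positive constant to $g$ on $S(V)$ and using the density of $M(\D(V))$.

For $\C = \BP$, (2) follows from the definition and \eqref{eq:jacobian}. For $\C = \I$, note that $M$ commutes with both operations, and that the Fourier transform of a restriction of $\gamma$ is a positive multiple of a marginal of $\hat\gamma$.
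\end{proof}

\subsection{Functions of revolution}

The next lemma is a variant of the observations in \cite[Sections 3 and 4]{M2}.

\begin{lem} \label{lem:revolution}
Let $d \geq m+1$, $e \in S(V)$ and $q \in C^\infty([0,1])$. There exists $g_q \in C_e(S(V))$, depending only on $\scalar{x,e}$, such that $R_m g_q(E) = q(|P_E e|^2)$ for all $m$-dimensional $E \subset V$. On $S(V) \cap e^\perp$ it is equal to $q(0)$.
\end{lem}

\begin{proof}
If $g(x) = p(\scalar{x,e})$, then $R_m g(E)$ is the average of $p(|P_E e|\,\omega_1)$ over $\omega \in S^{m-1}$. The equation for $p$ thus does not involve $d$, and we may take $d=m+1$. It then reads $Rg(\xi) = q(1-\scalar{\xi,e}^2)$. By (P2) this has a unique smooth even solution, which by uniqueness is invariant under the orthogonal maps fixing $e$. Taking $E \perp e$ shows that $p(0) = q(0)$.
\end{proof}

We always extend $g_q$ to be homogeneous of degree $-m$.

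\section{The First Variation along a Hyperplane} \label{sec:variation}

In this section $\C$ is either $\BP$ or $\I$, the subspace $V \subset \Real^n$ has dimension $d \geq m+1$, $e \in S(V)$, and $H = V \cap e^\perp$. Points of $\Real^n$ are written as $x'+ye$ with $x' \perp e$. With $\theta_y = (\theta+ye)/\sqrt{1+y^2}$, we have:
\begin{equation} \label{eq:coordinates}
\int_{S(V)} f = \int_{S(H)}\int_\Real f(\theta_y)\,(1+y^2)^{-d/2}\,dy\,d\theta .
\end{equation}
A dual function $g$ satisfies $|g(\theta+ye)| \leq C(1+y^2)^{-m/2}$ for $\theta \in S(H)$. This bound is integrable in $y$ because $m \geq 2$.

We call a dual function $g$ on $V$ \emph{horizontal} if there is a $\tau<1$ such that $R_m g(E) = 0$ whenever $|P_E e|^2 \geq \tau$. We first show that there are enough horizontal functions to detect the cones on $H$.

\begin{lem} \label{lem:extension}
Let $h = M\gamma$ with $\gamma \in \D(H)$. Assume that $\hat\gamma \geq 0$ if $\C = \I$, and that $R_m h>0$ if $\C = \BP$. Then $h$ extends to a horizontal $\C$-dual function on $V$.
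\end{lem}

\begin{proof}
Choose $\kappa \in \D(\Real)$ with $\kappa(0)=1$, such that $\hat\kappa$ is non-negative and vanishes on $[-1,1]$. Put $\Gamma(x'+ye) = \gamma(x')\kappa(y)$ on $V$, and $g = M\Gamma$. Then $g$ extends $h$. On the support of $\hat\Gamma$ we have $|\scalar{\xi,e}| \geq c|\xi|>0$, whereas $|\scalar{\xi,e}| \leq |\xi|(1-|P_E e|^2)^{1/2}$ on $E^\perp$. By \eqref{eq:slice}, there is a $\tau<1$ such that $R_m g(E)=0$ for $|P_E e|^2 \geq \tau$. If $\C = \I$, then $\hat\Gamma \geq 0$ and we are done.

If $\C = \BP$, then $R_m g>0$ on the compact set $\set{E : P_E e = 0}$. Hence $R_m g(E)>0$ whenever $|P_E e|^2 \leq \tau'$, for some $0<\tau'<\tau$. Choose a smooth $q \geq 0$ with compact support in $(0,1)$, such that $q \geq \norm{R_m g}_\infty$ on $[\tau',\tau]$. Then $g+g_q$ is $\BP$-dual and horizontal. It still extends $h$, since $g_q = q(0) = 0$ on $S(H)$.
\end{proof}

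\begin{lem} \label{lem:concentration}
Let $v$ be bounded and continuous on $S(H) \times \Real$, with $v(\cdot,0)$ even. Assume that for all $\eta>0$ and all horizontal $\C$-dual $g$:
\[
\int_{S(H)}\int_\Real v(\theta,y)\,g(\theta+ye)\,\frac{dy\,d\theta}{\sqrt{y^2+\eta^2}} \geq 0 .
\]
Then $v(\cdot,0) \in \C_{d-1-m}[H]$.
\end{lem}

\begin{proof}
The function $y \mapsto \int_{S(H)} v(\theta,y)g(\theta+ye)\,d\theta$ is continuous and integrable. For every $a>0$, the integral $\int_{-a}^a (y^2+\eta^2)^{-1/2}dy$ is asymptotic to $2\log(1/\eta)$ as $\eta \to 0$. Dividing by this quantity and passing to the limit, we get $\int_{S(H)} v(\theta,0)g(\theta)\,d\theta \geq 0$. Now apply Lemmas \ref{lem:extension} and \ref{lem:dual}.
\end{proof}

Let $\E(\eta) \subset \Real^n$ be the ellipsoid with $\norm{x'+ye}_{\E(\eta)}^2 = y^2+\eta^2|x'|^2$.

\begin{cor} \label{cor:restriction}
Let $u \in C_e(S(V))$. If $u\rho_\E \in \C_{d-m}[V]$ for all ellipsoids $\E$, then $u|_H \in \C_{d-1-m}[H]$.
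\end{cor}

\begin{proof}
Write the inequality $\int_{S(V)} u\rho_{\E(\eta)}g \geq 0$ using \eqref{eq:coordinates}. It becomes the assumption of Lemma \ref{lem:concentration} for the bounded function $v(\theta,y) = u(\theta_y)(1+y^2)^{(m+1-d)/2}$.
\end{proof}

For $0<\delta \leq 1$ let $T_\delta(x'+ye) = x'+\delta^{-1}ye$. The reason for using horizontal functions is the following estimate.

\begin{lem} \label{lem:squeeze}
Let $g$ be a horizontal $\C$-dual function, and put $g_\delta = \delta^{-1}g \circ T_\delta$. Then $g_\delta$ is $\C$-dual, and for every $u \in C_e^\infty(S(V))$, as $\delta \to 0$:
\[
\int_{S(V)}|g_\delta| = O(1), \qquad \int_{S(V)} u\,g_\delta = O(\delta^{m-1}).
\]
\end{lem}

\begin{proof}
The function $g_\delta$ is $\C$-dual by Lemma \ref{lem:dual}. Replacing $y$ by $\delta y$ in \eqref{eq:coordinates}, we obtain for any bounded Borel function $f$:
\begin{equation} \label{eq:rescaled}
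\int_{S(V)} f g_\delta = \int_{S(H)}\int_\Real f(\theta_{\delta y})\,g(\theta+ye)\,(1+\delta^2y^2)^{\frac{m-d}{2}}\,dy\,d\theta .
\end{equation}
This gives the first estimate.

Since $T_\delta$ does not decrease lengths, \eqref{eq:jacobian} shows that:
\[
|R_m g_\delta(E)| \leq \delta^{-1}|R_m g(T_\delta E)| \leq C\delta^{-1}.
\]
If $R_m g(T_\delta E) \neq 0$, then $T_\delta E$ lies in a fixed cone $\set{|y| \leq C|x'|}$, because $g$ is horizontal. Hence $E \subset \set{|y| \leq C\delta|x'|}$, and so $|P_E e| \leq C\delta$. The set of such $E$ has Haar measure $O(\delta^m)$. Indeed, $|P_E e|$ is distributed as the length of the projection of a random point of $S^{d-1}$ onto $\Real^m$, and this projection has a bounded density near $0$. Therefore $\norm{R_m g_\delta}_{L_1} = O(\delta^{m-1})$. The second estimate follows on writing $u = R_m^* v$ with $v$ bounded, by (P2).
\end{proof}

For a function $\Phi$ on $S^{n-1} \times (0,\infty)^r$ and an $r$-tuple $b = (b_1,\ldots,b_r)$ of positive functions on $S^{n-1}$, write $\Phi[b](\theta) = \Phi(\theta,b(\theta))$. The symbols $\partial_i$ and $\partial^\alpha$ denote derivatives in $t$.

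\begin{prop} \label{prop:variation}
Let $\Phi$ and $b$ be smooth and even in $\theta$. Let $\phi$ be a smooth even function on $\Real^n \setminus \set{0}$, homogeneous of degree $-k<0$. Fix $i$, and let $b^{(\delta)}$ be obtained from $b$ by replacing $b_i$ with
\[
b_i + \delta^{m-3/2}\,\phi \circ T_\delta .
\]
Then $b^{(\delta)} \to b$ in $C^{m-2}(S^{n-1})$ as $\delta \to 0$. If $\Phi[b^{(\delta)}]|_V \in \C_{d-m}[V]$ for all small $\delta$, then for every horizontal $\C$-dual function $g$:
\begin{equation} \label{eq:variation}
\int_{S(H)} (\partial_i\Phi)[b](\theta)\int_\Real \phi(\theta+ye)\,g(\theta+ye)\,dy\,d\theta \geq 0 .
\end{equation}
\end{prop}

\begin{proof}
Put $\phi_\delta = \phi \circ T_\delta$, $s = \delta^{m-3/2}$ and $u = (\partial_i\Phi)[b]$. All derivatives of $\phi$ are bounded on $\set{|x| \geq 1}$, and $|T_\delta x| \geq |x|$. Hence $\norm{\phi_\delta}_{C^j(S^{n-1})} = O(\delta^{-j})$ for each $j \geq 0$. In particular $\norm{s\phi_\delta}_{C^{m-2}} = O(\delta^{1/2})$, which is the first claim.

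By Taylor's formula, $\Phi[b^{(\delta)}] = \Phi[b] + su\phi_\delta + O(s^2)$ uniformly on the sphere. Integrating against $g_\delta$ and using Lemma \ref{lem:squeeze}:
\[
0 \leq \frac1s\int_{S(V)} \Phi[b^{(\delta)}]\,g_\delta = O(\delta^{1/2}) + \int_{S(V)} u\,\phi_\delta\,g_\delta + O(s).
\]
The values $\phi_\delta(\theta_{\delta y}) = (1+\delta^2y^2)^{k/2}\phi(\theta+ye)$ are uniformly bounded and tend to $\phi(\theta+ye)$. By \eqref{eq:rescaled} and dominated convergence, the last integral tends to the left-hand side of \eqref{eq:variation}.
\end{proof}

\section{The Operations on $\BP_k^n$ and $\I_k^n$} \label{sec:classification}

We now take $m = n-l \geq 2$. Given $\eps>0$, let $\U$ be the set of tuples $b = (b_1,\ldots,b_r)$ such that each $b_i$ is $\eps$-round and belongs to $\BP_{k_i}[\Real^n]$. The set $\U$ contains all positive constant tuples. It is invariant under rotations, and under multiplication of the $b_i$ by positive constants. The following proposition is the inductive step.

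\begin{prop} \label{prop:step}
Let $\Phi$ be smooth and even in $\theta$, and let $0 \leq j \leq l$. Assume that $\Phi[b]|_V \in \C_j[V]$ for all $b \in \U$ and $V \in G(n,m+j)$.
\begin{enumerate}
\item If $k_i \leq j$, then $(\partial_i\Phi)[b]|_W \in \C_{j-k_i}[W]$ for all $b \in \U$ and all $W \in G(n,m+j-k_i)$.
\item If $k_i>j$, then $\partial_i\Phi = 0$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $b \in \U$, and put $k=k_i$ and $u = (\partial_i\Phi)[b]$. By (S3), any product of $k$ radial functions of ellipsoids belongs to $\BP_k[\Real^n]$.

Assume first that $j \geq 1$. Let $V \in G(n,m+j)$, $e \in S(V)$ and $H = V \cap e^\perp$ be arbitrary. Given ellipsoids $\E_2,\ldots,\E_k$, set:
\[
\psi = \norm{\cdot}_{\E_2}^{-1}\cdots\norm{\cdot}_{\E_k}^{-1}, \qquad \phi = \norm{\cdot}_{\E(\eta)}^{-1}\,\psi ,
\]
where an empty product equals $1$. On the sphere, $\phi \circ T_\delta$ is a product of $k$ radial functions of ellipsoids. Hence the tuple $b^{(\delta)}$ of Proposition \ref{prop:variation} belongs to $\U$ for small $\delta$, and \eqref{eq:variation} holds. That inequality is the assumption of Lemma \ref{lem:concentration} for $v(\theta,y) = u(\theta)\psi(\theta+ye)$. This proves the case $p=1$ of the statement:
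\begin{equation} \label{eq:descent}
(u\,\rho_{\E_{p+1}}\cdots\rho_{\E_k})|_W \in \C_{j-p}[W]
\end{equation}
for all $W \in G(n,m+j-p)$ and all ellipsoids $\E_{p+1},\ldots,\E_k$. Corollary \ref{cor:restriction} leads from $p$ to $p+1$ as long as $p<\min(j,k)$. Thus \eqref{eq:descent} holds for $p = \min(j,k)$.

If $k \leq j$, this is (1). If $k>j$, at least one ellipsoid remains in \eqref{eq:descent}. Taking the others to be the unit ball, we see that $u\rho_\E$ is constant on $S(W)$ for every ellipsoid $\E$ and every $W \in G(n,m)$.

The same conclusion holds when $j=0$. In that case $\Phi[b']$ is constant on $S(W)$ for every $b' \in \U$. Let $b'$ be obtained by replacing $b_i$ with $b_i+s\rho_\E$, which is allowed for small $s \geq 0$, and differentiate at $s=0$.

Since $m \geq 2$, there are ellipsoids with constant and with non-constant radial function on $S(W)$. So in both cases $u=0$. Applying this to all constant tuples $b$ gives (2).
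\end{proof}

\begin{proof}[Proof of the Operations Theorem]
Clearly (1) implies (2). If $l \leq n-4$ and $\eps$ is small, the bodies in (2) are $C^2$-close to balls, and hence convex. So in that range, (1) for convex bodies also implies (2). It remains to prove two implications.

\smallskip
\noindent $(3) \Rightarrow (1)$. Put $b_i = \rho_{K_i}^{k_i}$. We show that each term $c_\alpha b^\alpha$ belongs to $\C_l[\Real^n]$. For $\alpha=0$ this is assumed. Otherwise, by (S3), $b^\alpha = R_{n-w}^*(d\mu)$ with $w = w(\alpha)$ and $\mu \geq 0$. For any $\C$-dual function $g$ on $\Real^n$:
\[
\int_{S^{n-1}} c_\alpha b^\alpha g\,d\sigma = \int_{G(n,n-w)}\Big(\int_{S(W)} c_\alpha\,g\,d\sigma_W\Big)d\mu(W).
\]
The inner integral is non-negative by both parts of Lemma \ref{lem:dual}, since $\dim W - m = l-w$. Another application of that lemma proves the claim.

\smallskip
\noindent $(2) \Rightarrow (3)$. The assumption is that $F[b] \in \C_l[\Real^n]$ for all $b \in \U$. Suppose first that $F$ is smooth. By Proposition \ref{prop:step}(1) and induction, whenever $w(\alpha) \leq l$:
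\begin{equation} \label{eq:derivatives}
(\partial^\alpha F)[b]|_W \in \C_{l-w(\alpha)}[W] \quad \text{for } b \in \U,\ W \in G(n,n-w(\alpha)).
\end{equation}
By Proposition \ref{prop:step}(2), $\partial_i\partial^\alpha F = 0$ if $w(\alpha) \leq l < w(\alpha)+k_i$. Every derivative of weight greater than $l$ is a derivative of one of these, and therefore vanishes. Hence $F(\theta,t) = \sum_{w(\alpha) \leq l} c_\alpha(\theta)t^\alpha$ with smooth coefficients. The function $\alpha!\,c_\alpha$ is the uniform limit of $\partial^\alpha F(\cdot,t)$ as $t \to 0$. So (3) follows from \eqref{eq:derivatives} for constant $b$, since the cones are closed.

For a general $F$, we use the transitive action of the Lie group $O(n) \times (0,\infty)^r$ on $S^{n-1} \times (0,\infty)^r$, given by $(U,a)(\theta,t) = (U\theta,at)$ with $at = (a_it_i)_i$. Let $\chi_\nu$ be a smooth, non-negative, compactly supported approximate identity on this group, and define:
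\[
F_\nu(\theta,t) = \int F(U\theta,at)\,\chi_\nu(U,a)\,d(U,a).
\]
The functions $F_\nu$ are smooth and tend to $F$ locally uniformly. For $b \in \U$, the function $\theta \mapsto F(U\theta,ab(\theta))$ is a rotation of $F[ab \circ U^{-1}] \in \C_l[\Real^n]$. Thus each $F_\nu$ satisfies (2), and hence (3). The coefficients of a polynomial of degree at most $l$ are fixed linear combinations of its values at finitely many points of $(0,\infty)^r$. Therefore the coefficients of $F_\nu$ converge uniformly on the sphere, and (3) passes to the limit.
\end{proof}

\begin{proof}[Proof of the Converse Structure Theorem]
Conditions (1) and (2) are sufficient by (S1)--(S3) and the inclusion $\BP_k^n \subset \I_k^n$. Here a monomial of weight less than $l$ is completed to weight $l$ by multiplying with a power of the radial function of the unit ball.

For necessity, we only assume that $L \in \C_l^n$ for those $K_i \in \A_i$ such that $\rho_{K_i}^{k_i}$ is $\eps$-round. As above, this covers the convex case as well. In particular, $F \circ b \in \C_l[\Real^n]$ for all $b \in \U$.

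\smallskip
\noindent\emph{Continuity of $F$.} Suppose that $t^{(\nu)} \to t$ in $(0,\infty)^r$, while $F(t^{(\nu)})$ stays away from $F(t)$. Fix points $\theta^{(\nu)} \to \theta$ on the sphere, and functions $\chi_\nu \in C_e^\infty(S^{n-1})$ with disjoint supports, such that $\chi_\nu(\theta^{(\nu)})=1$ and $\chi_\nu(\theta)=0$. Replace $t^{(\nu)}$ by a rapidly convergent subsequence, keeping the $\chi_\nu$. Then
\[
b = t + \sum_\nu (t^{(\nu)}-t)\chi_\nu
\]
is smooth, and as close to the constant $t$ in $C^\infty$ as we wish. By (P2) we may arrange that $R^{-1}b_i>0$ for all $i$. Then $b_i \in \BP_1[\Real^n]$, and by (S3) also $b_i \in \BP_{k_i}[\Real^n]$. So $b \in \U$, although $F \circ b$ is discontinuous at $\theta$. This is a contradiction.

\smallskip
\noindent\emph{Proof of (1).} The Operations Theorem now applies. The coefficients $c_\alpha$ are constant because $F$ does not depend on $\theta$. A constant belongs to $\C_j[W]$ only if it is non-negative (for $\C = \I$, by (P1)).

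\smallskip
\noindent\emph{Proof of (2).} Let $\C = \BP$, $\A_i = \I_k^n$ and $k = k_i \geq 2$. We use Section \ref{sec:variation} with $V = \Real^n$ and:
\[
\phi(x'+ye) = \frac{\partial}{\partial a}\Big|_{a=1}\ a\,(|x'|^2+a^2y^2)^{-k/2}.
\]
By (P1), the function being differentiated has Fourier transform equal to $c\,(|\xi'|^2+\zeta^2/a^2)^{(k-n)/2}$ at $\xi'+\zeta e$. This increases with $a$. Hence $\phi$ is positive definite, and so is $\phi \circ T_\delta$. For a constant tuple $b=t$ and small $\delta$, the function $b_i^{(\delta)}$ of Proposition \ref{prop:variation} is therefore $\eps$-round and equal to $\rho_K^k$ for some $K \in \I_k^n$. That proposition gives, for every horizontal $\BP$-dual $g$:
\begin{equation} \label{eq:sign}
\partial_iF(t)\int_{S(H)}\int_\Real \phi(\theta+ye)\,g(\theta+ye)\,dy\,d\theta \geq 0 .
\end{equation}

We will find a $g$ for which the double integral is negative. For $\theta \in S(H)$:
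\[
\phi(\theta+ye) = k(1+y^2)^{-\frac k2-1} - (k-1)(1+y^2)^{-\frac k2}.
\]
For $\beta>0$, the integral of $(1+|z|^2)^{-\beta-(m-1)/2}$ over the hyperplane $\set{z \in \Real^m : z_1=y}$ is a positive multiple of $(1+y^2)^{-\beta}$. So $\phi(\theta+ye)$ is the integral of $\Psi(|z|)$ over this hyperplane, where:
\[
\Psi(a) = A(1+a^2)^{-\frac{k+m+1}{2}} - B(1+a^2)^{-\frac{k+m-1}{2}}
\]
and $A>0$. Since $k \geq 2$, we have $B>0$, and $\Psi(|z|)$ is integrable on $\Real^m$. In particular, there is an $a_0>0$ such that $\Psi(a)<0$ for $a>a_0$.

Choose a smooth $q \geq 0$, not identically zero, with compact support in $(a_0^2/(1+a_0^2),1)$. Then $g=g_q$ is horizontal and $\BP$-dual, and $h(y) = g(\theta+ye)$ does not depend on $\theta \in S(H)$. By Fubini's theorem:
\begin{align*}
\int_\Real \phi(\theta+ye)h(y)\,dy &= \int_{\Real^m}\Psi(|z|)h(z_1)\,dz \\
&= \int_0^\infty a^{m-1}\Psi(a)\int_{S^{m-1}}h(a\omega_1)\,d\omega\,da .
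\end{align*}
Identify $\Real^m$ with a subspace of $H$. The map $z \mapsto z+az_1e$ multiplies volume by $\sqrt{1+a^2}$, and its image $E$ satisfies $|P_E e|^2 = a^2/(1+a^2)$. By \eqref{eq:jacobian}:
\[
\int_{S^{m-1}}h(a\omega_1)\,d\omega = \int_{S^{m-1}}g(\omega+a\omega_1e)\,d\omega = \frac{|S^{m-1}|}{\sqrt{1+a^2}}\ q\Big(\frac{a^2}{1+a^2}\Big).
\]
This is non-negative, vanishes for $a \leq a_0$, and is not identically zero. Hence the double integral in \eqref{eq:sign} is negative, and $\partial_iF(t) \leq 0$. Together with (1), this shows that $F$ does not depend on $t_i$.
\end{proof}

\section{Bodies in $\BP_k^n$ which do not Factor} \label{sec:factor}

We work in $\Real^d$ with $d=k+1$, where every star-body belongs to $\BP_k^d$. In this section $c,C$ depend only on $k$, and we write $I(f) = \int_{S^{d-1}}f$. Let $1 \leq p \leq k-1$ and $f = \norm{\cdot}_A^{-p}$ with $A \in \I_p^d$. Then $\hat f$ is a non-negative measure, and by homogeneity:
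\begin{equation} \label{eq:gauss}
\int e^{-s^2|\xi|^2/2}\,d\hat f(\xi) = c_{d,p}\,s^{-p}I(f), \qquad s>0,
\end{equation}
with $c_{d,p}>0$. The next two lemmas show that a product of two such functions cannot concentrate on many small caps in general position.

\begin{lem} \label{lem:correlation}
Let $f_i = \norm{\cdot}_{A_i}^{-p_i}$ with $A_i \in \I_{p_i}^d$ and $p_1+p_2=k$. Then $I(f_1)I(f_2) \leq C\,I(f_1f_2)$.
\end{lem}

\begin{proof}
Smooth bodies are dense in $\I_{p_i}^d$ by \cite[Lemma 3.11]{M1}, so we may assume that the $A_i$ are smooth. Since $p_1+p_2<d$, the Fourier transform of $f_1f_2$ is then $(2\pi)^{-d}$ times the convolution of $\hat f_1$ and $\hat f_2$ (see \cite[Section 3]{M1}). Testing against a Gaussian:
\[
I(f_1f_2) = c\iint e^{-|\xi+\zeta|^2/2}\,d\hat f_1(\xi)\,d\hat f_2(\zeta).
\]
It remains to use $|\xi+\zeta|^2/2 \leq |\xi|^2+|\zeta|^2$ and \eqref{eq:gauss}.
\end{proof}

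Fix $Q \geq d$ points $z_1,\ldots,z_Q \in S^{d-1}$, any $d$ of which are linearly independent. Let $\Omega_s$ be the union of the closed caps of radius $s$ around them.

\begin{lem} \label{lem:caps}
There is an $s_0>0$, depending only on these points, such that for $s<s_0$ and every $f = \norm{\cdot}_A^{-p}$ with $A \in \I_p^d$ and $1 \leq p \leq k-1$:
\[
\int_{\Omega_s} f \leq C s^{k-p}I(f).
\]
\end{lem}

\begin{proof}
Consider the Gaussians $h_a(x) = \exp\big(-\frac12\scalar{x,z_a}^2 - \frac{1}{2s^2}|P_{z_a^\perp}x|^2\big)$. We have $h_a(t\theta) \geq 1/e$ for $0 \leq t \leq 1$ and $\theta$ in the cap around $z_a$. Also:
\[
\hat h_a(\xi) = c\,s^k\,e^{-s^2|\xi|^2/2}\,e^{-(1-s^2)\scalar{\xi,z_a}^2/2}.
\]
By general position and compactness, there is a $\tau>0$ such that for each $\xi$, at most $k$ indices $a$ satisfy $|\scalar{\xi,z_a}|<\tau|\xi|$. Hence for $s \leq 1/2$:
\[
\sum_a \hat h_a(\xi) \leq C s^k\big(e^{-s^2|\xi|^2/2} + Qe^{-\tau^2|\xi|^2/4}\big).
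\]
Since both $f$ and $\hat f$ are non-negative, \eqref{eq:gauss} gives:
\[
\int_{\Omega_s}f \leq C\sum_a\int_{\Real^d}fh_a \leq C\int\sum_a\hat h_a\,d\hat f \leq Cs^k\big(s^{-p}+Q\tau^{-p}\big)I(f).
\]
We may therefore take $s_0 = \min(1/2,\tau/Q)$.
\end{proof}

\begin{proof}[Proof of the Non-Factorization Theorem]
Fix $s<s_0$ so small that the caps are disjoint. For $f_1,f_2$ as in Lemma \ref{lem:correlation}, the Cauchy--Schwarz inequality and the two lemmas give:
\[
\int_{\Omega_s}\sqrt{f_1f_2} \leq C\big(s^{k-p_1}I(f_1)\,s^{k-p_2}I(f_2)\big)^{1/2} \leq C\big(s^kI(f_1f_2)\big)^{1/2}.
\]
If $f$ is a sum of $N$ such products, then by the subadditivity of the square root and Cauchy--Schwarz again:
\begin{equation} \label{eq:obstruction}
\int_{\Omega_s}\sqrt f \leq C\big(Ns^kI(f)\big)^{1/2}.
\end{equation}

Choose a positive $f_0 \in C_e(S^{d-1})$ with $f_0>1$ on $\Omega_s$ and $I(f_0)<CQs^k$. By (S2) and (P3), we may assume that $f_0 = \sum_j\rho_{\E_j}^k$ for finitely many ellipsoids $\E_j \subset \Real^d$. Realize each $\E_j$ as the section by $\Real^d$ of an ellipsoid in $\Real^n$, and let $L$ be the $k$-radial sum of the latter.

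Suppose that $L'$ is as in the statement, and let $f$ be the restriction of $\rho_{L'}^k$ to $S^{d-1}$. By (S4), inequality \eqref{eq:obstruction} applies to $f$. Since $f_0 \leq f \leq \lambda^kf_0$, it yields:
\[
cQs^k \leq C\big(N\lambda^kQs^{2k}\big)^{1/2}.
\]
Thus $Q \leq CN\lambda^k$, which is false if $Q$ was chosen large enough.
\end{proof}

\section{The Covering Property Conjecture} \label{sec:covering}

Let $\Lambda$ be the manifold of affine lines in the plane, with its motion invariant measure $d\varphi\,ds$, where $\varphi \in [0,\pi)$ is the direction and $s$ is the signed distance from the origin. For a Borel set $A \subset \Lambda$ and a point $z$, let $\beta(z,A)$ be the measure of the set of directions $\varphi$ for which the line through $z$ in direction $\varphi$ is \emph{not} in $A$.

\begin{prop} \label{prop:planar}
Any two points of the plane lie in a compact connected set $Y$ for which there exists a Borel null set $A \subset \Lambda$ with $\beta(z,A)=0$ for all $z \in Y$.
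\end{prop}

This is a dual form of the result of Chang and Cs\"ornyei \cite{CC} on translating the graph of a strictly convex function, in the case of a parabola. Indeed, the map $(x,y) \mapsto (x,y-x^2)$ turns the translates of the parabola into lines. A direct proof is given in the Appendix.

\begin{proof}[Proof of the Singular Covering Theorem]
We will construct $Z$ together with a Borel cone $X \subset \Real^n$ of Lebesgue measure zero which contains almost every point of each $E \in Z$. This is enough, because $R_{n-k}^*(d\mu) = \int_Z\sigma_E\,d\mu(E)$ is then concentrated on $X \cap S^{n-1}$.

Let first $n=3$ and $k=1$. Let $\Pi$ be an affine plane in $\Real^3$ which misses the origin. Away from the two unit normals to $\Pi$, the map $x \mapsto x^\perp \cap \Pi$ is a local diffeomorphism from $S^2$ to the lines of $\Pi$. For $z \in \Pi$, it restricts to a smooth double covering of the pencil of lines through $z$ by the circle $S(z^\perp)$. Hence, if $Y \subset \Pi$ and $A$ are as in Proposition \ref{prop:planar}, the preimage of $A$ is a null set in $S^2$ which has full measure in $S(z^\perp)$ for every $z \in Y$.

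Let $e_1,e_2$ be the first two coordinate vectors. Apply this construction once to the pair $e_1,e_2$ and once to the pair $e_2,-e_1$, each time in a plane which contains the pair and misses the origin. Let $Y_0$ be the union of the two resulting sets $Y$, and let $X_0$ be the cone over the union of the two null sets. The set $Y_0 \subset \Real^3 \setminus \set{0}$ is compact and connected, and contains $\pm e_1$. So every linear functional vanishes somewhere on $Y_0$. The compact family $Z_0 = \set{z^\perp : z \in Y_0}$ therefore covers $\Real^3$, and the pair $Z_0,X_0$ is as required.

In general, write $\Real^n = \Real^2 \times \Real^k \times \Real^{n-k-2}$. Let $Z$ consist of the $(n-k)$-dimensional subspaces
\[
\set{(x,s\omega,x'') : (x,s) \in E_0,\ x'' \in \Real^{n-k-2}}, \qquad E_0 \in Z_0,\ \omega \in S^{k-1}.
\]
This family is compact and covers $\Real^n$. Define:
\[
X = \set{(x,x',x'') : (x,|x'|) \in X_0 \text{ or } (x,-|x'|) \in X_0}.
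\]
Polar coordinates in $\Real^k$ show that $X$ is a null set. It contains almost every point of each member of $Z$, since $X_0$ contains almost every point of each $E_0 \in Z_0$.
\end{proof}

\section{Appendix}

We prove Proposition \ref{prop:planar}. As in \cite{CC}, the method is to replace segments repeatedly by fine zigzags.

\begin{lem} \label{lem:zigzag}
Let $S_0$ be a segment in the plane, let $U$ be an open set containing it, and let $0<\eps<1$. There exist a polygonal path $P \subset U$ with the same endpoints as $S_0$ and an open set $A \subset \Lambda$ of measure less than $\eps$, such that $\beta(z,A)<\eps$ for all $z \in P$.
\end{lem}

\begin{proof}
Orient $S_0$, and measure angles from its direction. Let $J$ be a large integer, and put $\eta = (\pi-\eps/2)/(J+1)$. We construct oriented paths $P_0=S_0,P_1,\ldots,P_J$. Each edge $S$ of $P_j$ will carry a label $(a,b)$ of integers with $b-a=j$, and will point in direction $a\eta$ or $b\eta$. It will also have an open neighborhood $U_S$, contained in the $\eta|S|$-neighborhood of $S$. The label of $S_0$ is $(0,0)$, and we choose $U_{S_0} \subset U$.

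Let $j<J$, and let $S$ be an edge of $P_j$ with label $(a,b)$. The directions $(a-1)\eta$ and $(b+1)\eta$ form an angle $(j+2)\eta<\pi$, and the direction of $S$ lies strictly between them. We may therefore replace $S$ by a zigzag inside $U_S$ whose edges point in these two directions. Its edges receive the labels $(a-1,b)$ and $(a,b+1)$ respectively, and their neighborhoods are chosen inside $U_S$. Doing this for all edges defines $P_{j+1}$.

Projecting each zigzag onto the bisector of its two directions, we find that:
\[
|P_{j+1}|\cos\frac{(j+2)\eta}{2} = |P_j|\cos\frac{j\eta}{2}.
\]
The resulting product telescopes, so for all $j \leq J$:
\[
|P_j| = \frac{|S_0|\cos(\eta/2)}{\cos(j\eta/2)\cos((j+1)\eta/2)} \leq \frac{|S_0|}{\sin^2(\eps/4)}.
\]

For each edge $S$ of $P_0,\ldots,P_J$, let $A_S$ be the open set of lines which meet $U_S$ and form an angle less than $\eta$ with $S$. In each of these directions, the lines meeting $U_S$ lie in a strip of width $3\eta|S|$. So $A_S$ has measure at most $6\eta^2|S|$, and the union $A$ of all the $A_S$ has measure at most:
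\[
\frac{6\eta^2(J+1)|S_0|}{\sin^2(\eps/4)} \leq \frac{6\pi\eta|S_0|}{\sin^2(\eps/4)}.
\]
This is less than $\eps$ when $J$ is large.

Put $P=P_J$, and let $z$ lie on an edge of $P$ with label $(a,b)$. Then $z \in U_S$ when $S$ is this edge or any of its ancestors. The directions of these $J+1$ edges are $a\eta,(a+1)\eta,\ldots,b\eta$, in some order. Hence $A$ contains all lines through $z$ with directions in an interval of length $(J+1)\eta = \pi-\eps/2$, and $\beta(z,A)<\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:planar}]
We may assume that the two points are distinct. Let $P^{(0)}$ be the segment joining them, and let $Y_0$ be a closed disc containing it in its interior. We construct polygonal paths $P^{(i)}$ between the two points, with nested compact connected neighborhoods $Y_i$.

Given $P^{(i-1)}$ and $Y_{i-1}$, apply Lemma \ref{lem:zigzag} to each edge of $P^{(i-1)}$, with $U$ the interior of $Y_{i-1}$ and with $\eps$ small enough. This gives a path $P^{(i)} \subset U$ and an open set $A_i \subset \Lambda$ of measure less than $2^{-i}$, such that $\beta(\cdot,A_i)<2^{-i}$ on $P^{(i)}$. Since $A_i$ is open, Fatou's lemma shows that $\beta(\cdot,A_i)$ is upper semi-continuous. So the same bound holds on a compact connected neighborhood $Y_i \subset Y_{i-1}$ of $P^{(i)}$.

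The set $Y = \bigcap_iY_i$ is compact and connected, and contains both points. By the Borel--Cantelli lemma, $A = \limsup_iA_i$ is a null set. By the same lemma, for every $z \in Y$, almost every line through $z$ belongs to all but finitely many $A_i$. Hence $\beta(z,A)=0$.
\end{proof}

\end{document}
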